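\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\uHom}{\operatorname{\underline{Hom}}\nolimits}
\newcommand{\umod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\cone}{\operatorname{cone}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{setup}{Setup}

\begin{document}
\title[Tree classes of quantum complete intersections]{Tree classes of quantum complete intersections with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

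\begin{abstract}
We determine the tree classes of the stable Auslander-Reiten components of quantum complete intersections, over any field and for any choice of exponents and commutators. If the algebra has at least two generators and dimension greater than four, then every component has tree class $A_{\infty}$. Bergh and Erdmann proved this when the field is algebraically closed, the exponents are equal and the commutators are roots of unity. Our proof needs no finite generation of cohomology, and it applies to many other local selfinjective algebras.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a component of the stable Auslander-Reiten quiver of a selfinjective algebra is governed by a tree, its tree class. For the wild algebras which arise in practice, one expects this tree to be $A_{\infty}$, so that the component is a tube or has the form $\mathbb{Z}A_{\infty}$.

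This expectation comes from finite groups. Webb \cite{Webb} proved that only Dynkin diagrams, finite or infinite, and Euclidean diagrams occur for group algebras. Erdmann \cite{Erdmann} then eliminated all of them except $A_{\infty}$ for wild blocks.

Kerner and Zacharia \cite{KernerZacharia} extended Webb's theorem to the components of finite complexity of any selfinjective algebra over an algebraically closed field, following the work of Green and Zacharia \cite{GreenZacharia} on complexity one. Analogues of Erdmann's theorem have required more structure. For selfinjective Koszul algebras of Loewy length at least four, there are such results for components of graded modules, due to Ringel \cite{RingelCones} and to Mart\'inez-Villa and Zacharia \cite{MartinezVillaZacharia}. K\"ulshammer \cite{Kulshammer} treated the components of gradable modules over small half quantum groups.

The work closest to ours is that of Bergh and Erdmann \cite{BerghErdmann} on the quantum complete intersections
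$$k \langle x_1, \dots, x_c \rangle / (x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i).$$
They proved that only $A_{\infty}$ occurs in the wild case, provided that $k$ is algebraically closed, the exponents $a_i$ are equal, and the commutators $q_{ij}$ are roots of unity. Their proof uses rank and support varieties, and additive functions built from $\tau$-periodic modules. For general commutators these tools break down. The finite generation hypothesis behind support varieties holds only at roots of unity \cite[Theorem 5.5]{BerghOppermann}, and there can be infinite $\tau$-orbits of modules of bounded dimension \cite{LiuSchulz}.

Here we remove all three hypotheses. We prove in Theorem \ref{maintheorem} that if $c \ge 2$ and the algebra has dimension greater than four, then every stable component has tree class $A_{\infty}$, whatever the field, the exponents and the commutators may be.

The method applies to a local selfinjective algebra $\La$ with radical $\m$ and residue field $k$. We show that a component of finite complexity whose tree class is not $A_{\infty}$ gives rise to an irreducible monomorphism of a special kind, whose syzygy is an epimorphism. Such a map forces the quotient of $\Omega^2 k$ by some simple submodule to decompose, and this can be ruled out by looking at the beginning of the projective resolution of $k$. As a result, every stable component of finite complexity has tree class $A_{\infty}$ in each of the following cases:
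\begin{enumerate}
\item $\La$ is Koszul of Loewy length at least four (Theorem \ref{graded}). The modules need not be gradable, and the Koszul dual need not be Noetherian.
\item $\La / \m^3$ is a quantum polynomial ring in at least two variables, truncated in degree three (Corollary \ref{cubic}). The algebra $\La$ need not be graded.
\item $\La$ is a graded complete intersection of codimension $c \ge 3$ in a Koszul Artin-Schelter regular algebra with Hilbert series $(1-t)^{-c}$ (Theorem \ref{intersection}). Here all components have finite complexity.
\end{enumerate}
We do not decide whether the same conclusion holds for every wild local selfinjective algebra.

\section{Preliminaries}

In this section and the next, $k$ is any field, and $\La$ is a finite dimensional local selfinjective $k$-algebra with radical $\m$, such that $\La / \m = k$ and $\dim \m / \m^2 \ge 2$. Modules are finitely generated left modules. We refer to \cite{ARS} for Auslander-Reiten (AR) theory.

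The stable category $\umod \La$ is triangulated, with suspension $\Omega^{-1}$. We choose the modules $\Omega^n X$ and all cones without projective summands. If $X$ and $Y$ have no projective summands, then a map $X \to Y$ which factors through a projective module vanishes on $\soc X$ and has image in $\m Y$. We use two consequences without comment. A map $X \to Y$ which is stably equal to an injective (surjective) map is itself injective (surjective), and nonzero maps $k \to X$ and $X \to k$ are stably nonzero.

By an irreducible map we always mean one between indecomposable non-projective modules. Such a map is either injective or surjective, and it is irreducible in $\umod \La$ as well. The functors $\Omega^n$ preserve irreducible maps, and they preserve AR-sequences up to projective summands of the middle term (cf.\ \cite[Section X.1]{ARS}). Since $\tau$ is $\Omega^2$ twisted by a Nakayama automorphism, we have $\dim \Omega^n \tau X = \dim \Omega^{n+2}X$. A module $X$ has \emph{finite complexity} if $\dim \Omega^nX$ is bounded by a polynomial in $n \ge 0$.

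The only AR-sequence with a projective middle summand is
$$0 \to \m \to \La \oplus \m / \soc \La \to \La / \soc \La \to 0.$$
The algebra $\La$ has infinite representation type, as $k[x,y]/(x,y)^2$ is a factor algebra. Hence, by Auslander's theorem \cite[Theorem VI.1.4]{ARS}, every stable AR-component contains modules of arbitrarily large dimension.

Let $\Theta$ be a stable AR-component. By \cite{Riedtmann} (see also \cite[Section 4.15]{Benson}), it is the quotient of $\mathbb{Z}T$ by an admissible group, for some locally finite tree $T$. Colour the vertices of $T$ even and odd, with neighbours of opposite colours. We can then list the modules of $\Theta$, possibly with repetitions, as $X(x,n)$, where $x$ is a vertex of $T$ and $n$ is an integer of the same parity, in such a way that the AR-sequences are
\begin{equation}\label{mesh}
0 \to X(x,n+1) \to P \oplus \bigoplus_{y} X(y,n)^{m_{xy}} \to X(x,n-1) \to 0.
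\end{equation}
Here $y$ runs through the neighbours of $x$, the integers $m_{xy} \ge 1$ do not depend on $n$, and $P$ is zero or $\La$. The \emph{tree class} of $\Theta$ is $T$ together with the valuation $(m_{xy})$. Thus tree class $A_{\infty}$ includes the requirement that all $m_{xy}$ equal $1$, whereas $\tilde{A}_{12}$ is a single edge with $m_{xy}=m_{yx}=2$.

For the rest of this section, fix an irreducible map $f$ and a triangle
$$M \xrightarrow{f} N \xrightarrow{p} C \xrightarrow{w} \Omega^{-1}M$$
in $\umod \La$. As $f$ does not split, both $p$ and $w$ are nonzero.

\begin{definition}
Let $n \in \mathbb{Z}$. A map $s$ \emph{to} $\Omega^nC$ is \emph{small} if $\Omega^n(w) s=0$ in $\umod \La$. A map $v$ \emph{from} $\Omega^nC$ is \emph{small} if $v\, \Omega^n(p)=0$ in $\umod \La$. Maps which are not small are \emph{large}.
\end{definition}

These notions are preserved by $\Omega^{\pm 1}$. Part (1) of the next lemma is the stable form of the factorization property of irreducible maps due to Auslander and Reiten \cite{AuslanderReiten}, which is also central in \cite{Erdmann} and \cite{BerghErdmann}.

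\begin{lemma}\label{large}
Let $s \colon X \to \Omega^nC$ and $v \colon \Omega^nC \to Y$ be large. Then the following hold in $\umod \La$.
\begin{enumerate}
\item Every small map to $\Omega^nC$ factors through $s$, and every small map from $\Omega^nC$ factors through $v$.
\item The composition $vs$ is nonzero.
\item There is an isomorphism $\cone (vs) \simeq \cone (s) \oplus \cone (v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n=0$. Complete $ws$ to a triangle
$$M \xrightarrow{f'} E \xrightarrow{p'} X \xrightarrow{ws} \Omega^{-1}M.$$
There is a map $t \colon E \to N$ with $tf'=f$ and $pt=sp'$. Since $ws \neq 0$, the map $f'$ is not a split monomorphism, and so $t$ is a split epimorphism. Thus $p$ factors through $s$. Every small map to $C$ factors through $p$, which proves the first half of (1). The second half is dual.

In particular, $w$ factors through $v$. As $ws \neq 0$, we obtain (2).

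Finally, let $\Omega \cone (v) \xrightarrow{g} C \xrightarrow{v} Y$ be part of a triangle. By (2) the map $g$ is small, so by (1) its composition with $C \to \cone (s)$ is zero. Up to sign, the suspension of this composition is the last map in the triangle
$$\cone (s) \to \cone (vs) \to \cone (v) \to \Omega^{-1} \cone (s)$$
given by the octahedral axiom. This triangle therefore splits.
\end{proof}

Next we relate these notions to the injectivity or surjectivity of the maps $\Omega^nf$. The idea of following this property along the syzygies, and the special role of simple kernels in part (3), are familiar from the theory of $\Omega$-perfect maps in \cite{GreenZacharia} and \cite{KernerZacharia}.

\begin{lemma}\label{signs}
Let $n$ be an integer.
\begin{enumerate}
\item If $\Omega^nf$ is injective, then its cokernel is $\Omega^nC$. Every nonzero map from $\Omega^nC$ with target $k$ is large, and every map to $\Omega^{n+1}C$ with source $k$ is small.
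\item If $\Omega^nf$ is surjective, then its kernel is $\Omega^{n+1}C$. Every nonzero map to $\Omega^{n+1}C$ with source $k$ is large, and every map from $\Omega^nC$ with target $k$ is small.
\item We have $\Omega^{n+1}C \simeq k$ if and only if $\Omega^nf$ is surjective and $\Omega^{n+1}f$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the cokernel has no projective summands, so it is $\Omega^nC$, and $\Omega^np$ is surjective. Hence $v\, \Omega^n(p) \neq 0$ for every nonzero $v \colon \Omega^nC \to k$. For $s \colon k \to \Omega^{n+1}C$, the map $\Omega^{n+1}(w)s \colon k \to \Omega^nM$ is annihilated by the injective map $\Omega^nf$, so it is zero. Part (2) is dual.

If $\Omega^{n+1}C \simeq k$, then an isomorphism $k \to \Omega^{n+1}C$ is a large map to $\Omega^{n+1}C$, and its inverse is a large map from $\Omega^{n+1}C$. By (1) and (2), the map $\Omega^nf$ is not injective and $\Omega^{n+1}f$ is not surjective. Conversely, suppose that $\Omega^nf$ is surjective and $\Omega^{n+1}f$ is injective. By (1), (2) and Lemma \ref{large}(2), any two nonzero maps $k \to \Omega^{n+1}C \to k$ have nonzero composition. No simple submodule of $\Omega^{n+1}C$ is then contained in a maximal submodule, and so this module is simple.
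\end{proof}

The last lemma of this section limits what can happen when the cone is simple.

\begin{lemma}\label{simplecone}
If $C \simeq k$, then $\Omega f$ is injective or $\Omega^{-2}f$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $\Omega f$ is surjective and $\Omega^{-2}f$ is injective. By Lemma \ref{signs}, every map $C \to \Omega^{-1}k$ factors through $w$, and every map $\Omega k \to C$ factors through $p$.

Choose a uniserial module $Y$ of the greatest possible length $\ell$, and note that $\ell \ge 2$. Let $\pi \colon Y \to C$ and $\iota \colon C \to Y$ be nonzero. The kernel of
$$\pi^* \colon \Ext^1_{\La}(C,k) \to \Ext^1_{\La}(Y,k)$$
is a quotient of the one dimensional space $\Hom_{\La}(\m Y,k)$, while $\dim \Ext^1_{\La}(C,k) \ge 2$. Hence $\xi \pi \neq 0$ for some $\xi \colon C \to \Omega^{-1}k$. Since $\xi$ factors through $w$, the map $\pi$ is large. Dually, $\iota$ is large.

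Let $\eta \colon C \to \Omega^{-1}(\m Y)$ be the class of the extension $0 \to \m Y \to Y \to C \to 0$. Since $\eta \pi =0$, Lemma \ref{large} shows that $\eta$ is small and factors through $\iota$. Thus there is an exact sequence
$$0 \to \m Y \to Q \to Y \to 0$$
in which the preimage $Y' \subseteq Q$ of $\soc Y$ is isomorphic to $Y$. The submodule $\m^{\ell -1}Q$ lies in $Y'$ and maps onto $\soc Y$, which is the top of $Y'$. Therefore $\m^{\ell -1}Q=Y'$, and $\m^{2 \ell -2}Q \neq 0$. As $Q$ has length $2 \ell -1$, it is uniserial. This contradicts the choice of $Y$.
\end{proof}

\section{Local selfinjective algebras}

We keep the assumptions on $\La$ from the previous section. The following maps are the obstruction to tree class $A_{\infty}$.

\begin{definition}
An irreducible map $f$ is a \emph{turning map} if $f$ is injective, $\Omega f$ is surjective, and neither the cokernel of $f$ nor the kernel of $\Omega f$ is simple.
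\end{definition}

For example, over $\La = k[x,y]/(x^2,y^2)$ every nonzero map $k \to \La / \soc \La$ is a turning map. In the proof of the following theorem, the treatment of finite trees adapts the usual arguments for Euclidean components (cf.\ \cite{Webb} and \cite[Section 4]{Kulshammer}).

\begin{theorem}\label{noturning}
Suppose that $\La$ has no turning maps, and let $\Theta$ be a stable AR-component. If the modules in $\Theta$ have finite complexity, or if the tree class of $\Theta$ is infinite, then $\Theta$ has tree class $A_{\infty}$.
\end{theorem}

\begin{proof}
Suppose first that $\Omega^rk \simeq k$ for some $r \ge 1$. The Horseshoe Lemma gives $\dim \Omega^{\pm r}X \le \dim X$ for all $X$, and therefore $\dim \Omega^rX = \dim X$ for $X \in \Theta$. Then $X \mapsto \sum_{j=0}^{r-1} \dim \Omega^jX$ is constant on $\tau$-orbits, and defines an unbounded subadditive function on $T$. By \cite{HappelPreiserRingel}, the only connected valued graph with such a function is $A_{\infty}$. From now on we assume that $k$ is not $\Omega$-periodic.

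\emph{Step 1: the types of irreducible maps.} For an irreducible map $f \colon M \to N$ with cone $C$, put
$$\delta_n = \delta_n(f) = \dim \Omega^nN - \dim \Omega^nM.$$
This number is positive if $\Omega^nf$ is injective, and negative otherwise. By Lemma \ref{signs}, we have $\delta_n<0< \delta_{n+1}$ precisely when $\Omega^{n+1}C \simeq k$. This happens for at most one $n$, and then $\delta_n=-1$ and $\delta_{n+1}=1$. If $\delta_j>0> \delta_{j+1}$, then $\Omega^jC$ or $\Omega^{j+2}C$ is simple, because $\Omega^jf$ is not a turning map. In that case the integer $n$ exists, and $j=n \pm 1$. By Lemma \ref{simplecone}, applied to $\Omega^{n+1}f$, at most one of these two values of $j$ occurs. Consequently $f$ has one of the following types:
\begin{itemize}
\item[$(+)$] all $\delta_n$ are positive, except that one of them may equal $-1$;
\item[$(-)$] all $\delta_n$ are negative, except that one of them may equal $1$;
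\item[$(0)$] $\delta_n<0$ for $n \ll 0$, and $\delta_n>0$ for $n \gg 0$.
\end{itemize}
The type depends only on $M$ and $N$, and it is preserved by $\Omega$ and $\tau$.

Let $g \colon \tau N \to M$ be irreducible. Then
$$\delta_n(f)+ \delta_n(g) = \dim \Omega^nN - \dim \Omega^{n+2}N.$$
The right hand side cannot be positive for all $n \gg 0$, so one of $f$ and $g$ has type $(-)$. It cannot be negative for all $n \ll 0$, so the other has type $(+)$.

\emph{Step 2: the shape of the tree.} For neighbours $x$ and $y$ in $T$, write $x<y$ if the irreducible maps $X(x,n+1) \to X(y,n)$ have type $(+)$. By Step 1, this means that the maps $X(y,n) \to X(x,n-1)$ have type $(-)$, and exactly one of $x<y$ and $y<x$ holds. Define
$$\lambda (x,n) = \sum_{j=0}^2 \dim \Omega^j X(x,n).$$
The sum of three consecutive numbers $\delta_n$ is positive in type $(+)$ and negative in type $(-)$. Hence
\begin{equation}\label{increase}
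\lambda (x,n \pm 1) < \lambda (y,n) \quad \text{whenever } x<y.
\end{equation}
Moreover, the sequences (\ref{mesh}) and their syzygies give
\begin{equation}\label{subadditive}
\lambda (x,n+1) + \lambda (x,n-1) \ge \sum_y m_{xy} \lambda (y,n).
\end{equation}
Count a neighbour $y$ of $x$ with multiplicity $m_{xy}$. By (\ref{increase}) and (\ref{subadditive}), no vertex has two upper neighbours.

We claim that a vertex $y$ with an upper neighbour $z$ cannot have two lower neighbours $x_1$ and $x_2$. Otherwise, the inequality (\ref{subadditive}) at $y$, together with $\lambda (z,n) > \lambda (y,n \mp 1)$, gives
$$\lambda (y,n \pm 1) > \lambda (x_1,n) + \lambda (x_2,n)$$
for all $n$ of the appropriate parity. Using (\ref{subadditive}) at $x_1$ and $x_2$, we reach the contradiction
$$2 \lambda (y,n+1) > \sum_{i=1}^2 \bigl( \lambda (x_i,n) + \lambda (x_i,n+2) \bigr) \ge 2 \lambda (y,n+1).$$

By (\ref{increase}) there is no infinite descending chain in $T$. Thus, if every vertex has an upper neighbour, then all $m_{xy}$ equal $1$ and $T=A_{\infty}$. Otherwise some vertex $y$ has only lower neighbours. Every path in $T$ leading away from $y$ is then descending, and $T$ does not branch outside $y$. So $T$ is finite, and $y$ is its only vertex without an upper neighbour.

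\emph{Step 3: finite trees.} It remains to show that in this last case $\Theta$ contains a module of infinite complexity.

The modules $Y=X(y,n)$ are precisely those in $\Theta$ at which only irreducible maps of type $(+)$ end. If $\Omega \Theta = \Theta$, it follows that $\Omega Y \simeq \tau^jY$ for some $j$. The sequence $( \dim \Omega^nY)_{n \in \mathbb{Z}}$ then has the nonzero period $|2j-1|$, and by (\ref{increase}) the dimensions in $\Theta$ are bounded. This is impossible, so $\Omega \Theta \neq \Theta$. Replacing $\Theta$ by $\Omega \Theta$ if necessary, we may assume that $\m \notin \Theta$, so that $P=0$ in all the sequences (\ref{mesh}).

By the Perron-Frobenius Theorem, there are positive real numbers $\mu$ and $\gamma_x$ with $\sum_x \gamma_x m_{xz} = \mu \gamma_z$ for all vertices $z$. Put $\phi (n) = \sum_x \gamma_x \dim X(x,n)$, where $x$ runs through the vertices with the parity of $n$. Then $\phi (n) \ge \min_x \gamma_x >0$ and
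$$\phi (n+1) + \phi (n-1) = \mu \phi (n)$$
for all $n \in \mathbb{Z}$. If $\mu \le 2$, then $\phi$ is a positive concave function on $\mathbb{Z}$, hence constant, and the dimensions in $\Theta$ are again bounded. Therefore $\mu >2$, and $\phi (n) = \alpha \theta^n + \beta \theta^{-n}$ with $\theta >1$. The lower bound on $\phi$ forces $\alpha >0$, and so some module in $\Theta$ has infinite complexity.
\end{proof}

We now show that a turning map places strong conditions on $\La$ itself. Fix a projective cover $F \to \m$, with kernel $\Omega^2k$. For $u \in \m \setminus \m^2$, choose a preimage $\tilde{u} \in F$ and define
$$Z_u = \Omega^2k / ( \soc \La ) \tilde{u}.$$
The submodule $( \soc \La ) \tilde{u}$ is simple, and it depends only on the line spanned by $u$ in $\m / \m^2$.

\begin{lemma}\label{turning}
Let $f$ be a turning map with cokernel $C$, and put $D= \Omega C$.
\begin{enumerate}
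\item Every stably nonzero map $v \colon D \to \m$ is large. For such a map and for $d \in D \setminus \m D$, the element $u=v(d)$ is not in $\m^2$, and $Z_u$ is decomposable.
\item The space $\uHom_{\La}(D, \m )$ is nonzero. If it is one dimensional, then $D$ is isomorphic to a proper submodule of $\m$ whose inclusion is stably nonzero.
\item For every submodule $K$ of $D$, the inclusion $\iota_K \colon K \to D$ or the projection $\pi_K \colon D \to D/K$ is small. In the first case $K$ embeds in $\La / \soc \La$, and in the second case $D/K$ is a quotient of $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $d$ of a module $X$ without projective summands defines a map $s_d \colon \Omega^{-1}k = \La / \soc \La \to X$ with $1 \mapsto d$. If $s_d$ is stably zero, then $d \in \m X$. Conversely, if $d= \sum_{i=1}^r b_id_i$ with $b_i \in \m$, then $s_d$ factors through $\La^r$.

Now let $v$ and $d$ be as in (1). Apply Lemma \ref{signs}(1) to $f$ and $\Omega^{-1}v \colon C \to k$, and Lemma \ref{signs}(2) to $\Omega f$ and $\Omega s_d \colon k \to \Omega^2C$. This shows that $v$ and $s_d$ are large. By Lemma \ref{large}, the map $s_u=vs_d$ is stably nonzero, so that $u \notin \m^2$, and
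$$\cone (s_u) \simeq \cone (s_d) \oplus \cone (v).$$
Both summands are nonzero, since neither $\Omega^2C$ nor $C$ is simple. The map $s_u$ lifts to the map $\La \to F$ with $1 \mapsto \tilde{u}$. Hence $\Omega s_u$ is the inclusion of $( \soc \La ) \tilde{u}$ in $\Omega^2k$, and $Z_u \simeq \Omega \cone (s_u)$. This proves (1).

For (2), note that $\uHom_{\La}(D, \m ) \simeq \Hom_{\La}(C,k) \neq 0$. If this space is one dimensional, then $C \simeq \La /D$, and the inclusion $D \to \m$ is the syzygy of the projection $C \to k$. It is a proper inclusion because $C$ is not simple.

Since $\pi_K \iota_K=0$, Lemma \ref{large}(2) shows that one of these two maps is small. If $\iota_K$ is small, then it is stably equal to $s_dh$ for some $h \colon K \to \La / \soc \La$, and $h$ must be injective. If $\pi_K$ is small, then it is stably equal to $hv$ for some $h \colon \m \to D/K$, and $hv$ must be surjective.
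\end{proof}

This gives two criteria for the absence of turning maps. The first concerns graded algebras, but note that the modules in a turning map are not assumed to be graded.

\begin{theorem}\label{graded}
Suppose that $\La = \La_0 \oplus \cdots \oplus \La_{\sigma}$ is graded and generated in degree one over $\La_0=k$, with $\La_{\sigma} \neq 0$. If $\Tor_2^{\La}(k,k)$ and $\Tor_3^{\La}(k,k)$ vanish in degrees greater than $\sigma$, then $\La$ has no turning maps. In particular, this holds when $\La$ is Koszul and $\sigma \ge 3$.
\end{theorem}

\begin{proof}
By Lemma \ref{turning}, it suffices to show that $Z= \Omega^2k/S$ is indecomposable for every simple submodule $S$. The free module $F$ is generated in degree one, so its socle lies in degree $\sigma +1$. Thus $S$ is a graded submodule, and $\Omega^2k \to Z$ is bijective in degrees at most $\sigma$.

Let $\epsilon$ be an idempotent endomorphism of $Z$ of degree zero. By assumption, $\Omega^2k$ has a graded presentation whose generators and relations have degrees at most $\sigma$. Hence $\epsilon$ lifts to an endomorphism $\tilde{\epsilon}$ of $\Omega^2k$ of degree zero. The map $\tilde{\epsilon}^2- \tilde{\epsilon}$ has image in $S$, so it vanishes on the generators. As $\Omega^2k$ is indecomposable, $\tilde{\epsilon}$ is $0$ or $1$, and so is $\epsilon$. Finally, a finite dimensional graded module which is indecomposable as a graded module is indecomposable, by \cite[Theorem 3.2]{GordonGreen}.
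\end{proof}

The second criterion requires no grading. It is not needed for the main theorem.

\begin{theorem}\label{ungraded}
Suppose that the following hold for some $n \ge 2$.
\begin{enumerate}
\item Every endomorphism of $\m / \m^{n+1}$, as a left module or as a right module, is the sum of a scalar and a nilpotent map.
\item We have $\m^{2n-1}u \neq 0$ for all $u \in \m \setminus \m^2$.
\end{enumerate}
Then $\La$ has no turning maps.
\end{theorem}

\begin{proof}
Suppose that $f$ is a turning map, and keep the notation of Lemma \ref{turning}. By that lemma and assumption (2), we have $\m^{2n-1}D \neq 0$. Put $I= \m^nD$ and $J= \{ d \in D \mid \m^nd=0 \}$.

We first show that $\pi_I$ is large. If not, then for every stably nonzero $v \colon D \to \m$ there is a map $h \colon \m \to D/I$ with $hv$ surjective. The induced map $\bar{v} \colon D/I \to \m / \m^{n+1}$ is then a split monomorphism, and hence an isomorphism by (1). Given another map $v' \colon D \to \m$, assumption (1) provides a scalar $\alpha$ for which $\bar{v}'- \alpha \bar{v}$ is not invertible, so $v'- \alpha v$ is stably zero. Thus $\uHom_{\La}(D, \m )$ is one dimensional. By Lemma \ref{turning}(2) we may take $v$ to be a proper inclusion, and then the surjectivity of $\bar{v}$ contradicts Nakayama's Lemma.

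It follows that $\iota_I$ is small. The $k$-dual $( \Omega f)^*$ is a turning map for the opposite algebra. Passing to it replaces $D$ by $D^*$, and interchanges large maps to $D$ with large maps from $D^*$. The previous paragraph therefore also shows that $\iota_J$ is large.

Let $\mathcal{P}$ be the ideal of those endomorphisms of $D$ which factor through a projective module. It is nilpotent, since $\mathcal{P}D \subseteq \m D$. Suppose that $\iota_K$ is small and $\iota_{K'}$ is large. By Lemma \ref{large}, there is a map $h \colon K \to K'$ such that $\iota_K- \iota_{K'}h$ factors through a projective module. Projective modules are injective, so this difference extends to an element of $\mathcal{P}$. Hence
\begin{equation}\label{compare}
(1- \rho )K \subseteq K' \quad \text{for some } \rho \in \mathcal{P}.
\end{equation}
In particular, $K \subseteq K'$ if one of these two submodules is stable under $\mathcal{P}$.

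Thus $I \subset J$. As $\mathcal{P}$ and $\m$ are nilpotent and their actions commute, there is a chain of $\mathcal{P}$-stable submodules from $I$ to $J$ with one dimensional factors. Choose consecutive terms $K_0 \subset K_1$ with $\iota_{K_0}$ small and $\iota_{K_1}$ large. Every submodule with small inclusion then lies in $K_1$, and every submodule with large inclusion contains $K_0$.

Since $\m^{n-1}K_0 \supseteq \m^{2n-1}D \neq 0$ and $\m^nK_1=0$, we have $K_0 \neq \m K_1$. So $K_1$ has a maximal submodule $K \neq K_0$, and $\iota_K$ is small. We also have $\m^{n-1}D \not\subseteq K_1$. For $d \in \m^{n-1}D \setminus K_1$, the space $K'=K_0+kd$ is a submodule, and $\iota_{K'}$ is large. Now (\ref{compare}) gives $(1- \rho )K \subseteq K' \cap K_1=K_0$. Hence $K \subseteq K_0$, a contradiction.
\end{proof}

A \emph{commutation matrix} is a square matrix $(q_{ij})$ over $k$ with $q_{ii}=1=q_{ij}q_{ji}$. The corresponding \emph{quantum polynomial ring} is $k \langle x_1, \dots, x_c \rangle /(x_ix_j-q_{ij}x_jx_i)$.

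\begin{corollary}\label{cubic}
Let $R$ be a quantum polynomial ring in $c \ge 2$ variables. If $\La / \m^3 \simeq R/R_{\ge 3}$, then $\La$ has no turning maps.
\end{corollary}

\begin{proof}
We verify the assumptions of Theorem \ref{ungraded} for $n=2$. An endomorphism of the left module $\m / \m^3$ induces a linear map $\psi$ on $\m / \m^2 = R_1$ with $x_i \psi (x_j)=q_{ij}x_j \psi (x_i)$. Since $x_iR_1 \cap x_jR_1=kx_ix_j$ for $i \neq j$, the map $\psi$ is a scalar. The same argument works on the right, and (1) follows.

Suppose that $\m^3u=0$ for some $u \in \m \setminus \m^2$. The space $U= \{ b \in \La \mid \m^2b=0 \}$ has dimension $c+1$, by selfinjectivity. It contains $\m u$, whose image in $\m^2/ \m^3$ has dimension $c$ because $R$ is a domain. Thus $\dim (U \cap \m^3) \le 1$. Any two dimensional submodule of $\m^3$ would lie in $U$, so $\dim \m^3 \le 1$, and therefore $\m^2 \subseteq U$. But $\m^3 \neq 0$, as $\soc \La$ is simple, and so $\dim \m^2 > \binom{c+1}{2} \ge c+1$. This contradiction proves (2).
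\end{proof}

\section{Quantum complete intersections}

Let $k$ be any field, $(q_{ij})$ a $c \times c$ commutation matrix with $c \ge 2$, and $a_1, \dots, a_c \ge 2$ integers. These data define the quantum complete intersection
$$k \langle x_1, \dots, x_c \rangle / (x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i),$$
of dimension $a_1 \cdots a_c$. When $k$ is algebraically closed, it is tame if its dimension is four, and wild otherwise (cf.\ \cite{RingelLocal} and \cite[Section 3]{BerghErdmann}).

For most exponents, our argument depends only on the degrees of the relations. We therefore begin with a larger class of algebras.

\begin{setup}
\begin{enumerate}
\item Let $R$ be a Koszul Artin-Schelter regular $k$-algebra with Hilbert series $(1-t)^{-c}$, where $c \ge 2$.
\item Let $g_1, \dots, g_c \in R$ be homogeneous, of degrees $a_1, \dots, a_c \ge 2$, and suppose that each $g_i$ is a normal non-zerodivisor in $R/(g_1, \dots, g_{i-1})$.
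\item Put $A=R/(g_1, \dots, g_c)$.
\end{enumerate}
\end{setup}

The quantum complete intersections are obtained by taking a quantum polynomial ring for $R$, with $g_i=x_i^{a_i}$.

\begin{theorem}\label{intersection}
Suppose that $c \ge 3$, or that $c=2$ and $a_1,a_2 \ge 3$. Then $A$ is selfinjective, and all its stable AR-components have tree class $A_{\infty}$.
\end{theorem}

\begin{proof}
The Hilbert series of $A$ is $\prod_i (1+t+ \cdots +t^{a_i-1})$. Thus $A$ is finite dimensional and local, it has $c$ generators, and its top degree is $\sigma = \sum_i (a_i-1)$. Since $R$ is Koszul, the space $\Tor_n^R(k,k)$ has dimension $\binom{c}{n}$ and lies in degree $n$. Rees' Lemma gives $\Ext_A^1(k,A) \simeq \Ext_R^{c+1}(k,R)=0$, so $A$ is selfinjective.

Let $g$ be a homogeneous normal non-zerodivisor of degree $a>0$ in a connected graded algebra $B$, and put $B'=B/(g)$. The change of rings spectral sequence has two rows, and yields exact sequences
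$$\Tor_n^B(k,k)_j \to \Tor_n^{B'}(k,k)_j \to \Tor_{n-2}^{B'}(k,k)_{j-a}.$$
Applying this $c$ times, we obtain the coefficientwise inequality
$$\sum_{n,j} \dim \Tor_n^A(k,k)_j \, z^nt^j \le \frac{(1+zt)^c}{\prod_i (1-z^2t^{a_i})}.$$
It shows that $k$, and hence every $A$-module, has finite complexity. It also shows that $\Tor_2^A(k,k)$ and $\Tor_3^A(k,k)$ vanish in degrees greater than $a_l+1$, where $a_l$ is the largest of the $a_i$. Our hypothesis says that $\sum_{i \neq l}(a_i-1) \ge 2$, that is, $a_l+1 \le \sigma$. Now apply Theorems \ref{graded} and \ref{noturning}.
\end{proof}

In this generality the condition on the degrees is best possible. For $b \ge 2$, the special biserial algebra $k[x,y]/(xy,x^b-y^b)$ has relations of degrees $2$ and $b$. It has a component of tree class $\tilde{A}_{12}$ if $b=2$, and of tree class $A_{\infty}^{\infty}$ if $b \ge 3$ (cf.\ \cite{ErdmannSkowronski}). For the remaining quantum complete intersections we must therefore use the relations themselves.

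\begin{theorem}\label{twogenerators}
Let $b \ge 3$ and $0 \neq q \in k$. Then all stable AR-components of
$$A=k \langle x,y \rangle /(x^2,\ y^b,\ xy-qyx)$$
have tree class $A_{\infty}$.
\end{theorem}

\begin{proof}
As in the previous proof, $A$ is selfinjective and all its modules have finite complexity. By Theorem \ref{noturning}, it suffices to exclude turning maps. Let $\m$ be the radical of $A$.

We first show that $Z_x$ is indecomposable. Let $Ae_1 \oplus Ae_2 \to \m$ be the projective cover with $e_1 \mapsto x$ and $e_2 \mapsto y$. Its kernel $\Omega^2k$ has dimension $2b+1$ and contains
$$r_1=xe_1, \qquad r_2=xe_2-qye_1, \qquad r_3=y^{b-1}e_2.$$
Give $x$ and $e_1$ degree $b+1$, and give $y$ and $e_2$ degree $1$. The elements $y^ir_1$ and $y^ir_2$ for $0 \le i<b$, together with $r_3$, are nonzero and have pairwise different degrees. They therefore form a basis of $\Omega^2k$, and $Z_x= \Omega^2k/ky^{b-1}r_1$ is graded, with homogeneous components of dimension at most one. In a graded decomposition of $Z_x$, each of the generators $r_1,r_2,r_3$ thus lies in one of the summands. The elements
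$$xr_2=-q^2yr_1 \qquad \text{and} \qquad xr_3=q^{b-1}y^{b-1}r_2$$
are nonzero in $Z_x$, the first because $b \ge 3$. So all three generators lie in the same summand, and $Z_x$ is indecomposable by \cite[Theorem 3.2]{GordonGreen}.

Now suppose that there is a turning map, and let $D$ be as in Lemma \ref{turning}. By part (1) of that lemma, the bilinear form
$$\uHom_A(D, \m ) \times D/ \m D \to \m /(kx+ \m^2) \simeq k, \qquad (v,d) \mapsto v(d),$$
is nonzero on every pair of nonzero arguments. Both spaces are therefore one dimensional. By part (2), we may assume that $D=Au$ with $u \equiv y+ \beta x$ modulo $\m^2$, for some $\beta \in k$. The elements $xu$ and $yu$ span $\m^2$ modulo $\m^3$, so $D=ku+ \m^2$.

Consider the submodule $K=Ay^2=ky^2+ \m^3$ of $D$. It contains $y^{b-1}$, which is annihilated by $y$ but not by $x$. In $A/ \soc A$, the kernel of left multiplication by $y$ is spanned by $y^{b-1}$ and $y^{b-2}x$, and $x$ annihilates both. Hence $K$ does not embed in $A/ \soc A$.

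The module $D/K$ has basis $u,yx$, and $xu=qyx$ in it. The kernel of multiplication by $x$ on $D/K$ is thus its radical. Let $h \colon \m \to D/K$ be any map. From $xh(x)=0$ we see that $h(x)$ lies in the radical. Then $xh(y)=qyh(x)=0$, so $h(y)$ lies in the radical as well. Hence $D/K$ is not a quotient of $\m$. Together with the previous paragraph, this contradicts Lemma \ref{turning}(3).
\end{proof}

The two preceding theorems cover every quantum complete intersection of dimension greater than four, and we arrive at the main result.

\begin{theorem}\label{maintheorem}
Let $k$ be any field, let $c \ge 2$ and $a_1, \dots, a_c \ge 2$ be integers, and let $(q_{ij})$ be any $c \times c$ commutation matrix over $k$. Put
$$A = k \langle x_1, \dots, x_c \rangle / (x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i).$$
\begin{enumerate}
\item If $c \ge 3$, or if $a_i \ge 3$ for some $i$, then all stable AR-components of $A$ have tree class $A_{\infty}$. Each of them is thus a tube or of the form $\mathbb{Z}A_{\infty}$.
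\item If $c=a_1=a_2=2$, then the modules $\Omega^nk$, for $n \in \mathbb{Z}$, form a component of tree class $\tilde{A}_{12}$, and the remaining components are tubes of rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
Renumber the generators so that $a_1 \le \cdots \le a_c$. If $c \ge 3$ or $a_1 \ge 3$, then (1) follows from Theorem \ref{intersection}. If $c=a_1=2$ and $a_2 \ge 3$, then it follows from Theorem \ref{twogenerators}.

Part (2) is classical, and is included for completeness. Whatever the commutator, the indecomposable non-projective $A$-modules are the indecomposable modules over $A/ \soc A \simeq k[x,y]/(x,y)^2$. The AR-sequences of $A$ are those of this factor algebra, together with the one whose middle term is $A \oplus k^2$. The statement is then read off from the AR-quiver of the Kronecker algebra (cf.\ \cite[Section X.2]{ARS}).
\end{proof}

\end{document}
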